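\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Sharp Regularity Thresholds for the\\ Geometric Separation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donoho and Kutyniok proved that $\ell_1$ minimization of wavelet and curvelet coefficients separates point singularities from a singularity along a smooth curve: the relative $L^2$ error at scale $2^{-j}$ tends to zero. We determine how smooth the curve has to be.

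When the minimization runs over a Meyer subband, their conclusion holds for all $C^s$ curves with $s>3/2$, at the rate $2^{-j(3s/4-9/8-\eps)}$. Neither the number $3/2$ nor the exponent can be improved over the class of wavelet- and curvelet-type frames. If the error is measured in $L^1$, or if the two components are clipped to lie between zero and the data, the threshold drops to $4/3$. This second threshold is exact for every single pair of frames: separation fails on some simple closed $C^{4/3}$ curve. The main new tool is a stability estimate for $\ell_1$ minimization which is \emph{local in space}.
\end{abstract}

\section{Introduction}

Points and filaments often appear together in one image, and one would like an image of each. Donoho and Kutyniok \cite{DK} gave the first proof that $\ell_1$ minimization in a wavelet and a curvelet frame achieves this at fine scales. Their proof flattens the curve by smooth changes of variables. The problem, however, makes sense for rectifiable curves, and filaments in data are rarely smooth. We ask how rough a curve may be before the method stops recognizing it.

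\subsection{A Separation Problem with Rough Curves}

As in \cite{DK}, we observe $f=\cP+\cC$ on $\bR^2$, where
\[
\cP=\sum_{i=1}^P|x-x_i|^{-3/2},\qquad \cC=\int_0^1\delta_{\tau(t)}\,dt .
\]
A \emph{curve} is a Lipschitz map $\tau:\bR/\bZ\to\bR^2$ with $|\tau'|$ bounded below a.e.\ and
\begin{equation}\label{growth}
\cC(\{y:|y-x|\le r\})\lesssim r\qquad(x\in\bR^2,\ r>0).
\end{equation}
Condition \eqref{growth} is automatic if $\tau$ is in a H\"older class $C^s$, $s>1$. The curve may cross itself and may pass through the $x_i$.

Let $W$ be a smooth real window supported in $[1/2,2]$ with $W(1)=1$. Define filters by $\hat F_j(\xi)=W(|\xi|/2^j)$, and write $f_j,\cP_j,\cC_j$ for the convolutions of $f,\cP,\cC$ with $F_j$. Signals and frame elements are real, and $\br x=(1+|x|^2)^{1/2}$.

\subsection{Admissible Pairs of Frames}

Fix $\theta\in(0,1/4]$. \emph{Curvelets correspond to $\theta=1/4$.} At scale $j$ put
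\[
R=2^j,\qquad L=R^\theta,\qquad \rho=L/R,\qquad \ell=L^2/R .
\]
For a unit vector $e$ let $|x|_e=R|x\cdot e|+|x\cdot e^\perp|/\ell$, so that $|x|/\ell\le|x|_e\le2R|x|$. A \emph{wavelet molecule} $\psi$ with center $b$ has spectrum in $\{|\xi|\asymp R\}$. A \emph{curvelet molecule} $\gamma$ with center $b$ and orientation $e$ has spectrum in $\{|\xi\cdot e|\asymp R,\ |\xi\cdot e^\perp|\lesssim1/\ell\}$. For all $N$ they must obey
\[
|\psi(x)|\le c_NR\,\br{R|x-b|}^{-N},\qquad |\gamma(x)|\le c_N\rho^{-1}\br{|x-b|_e}^{-N}.
\]
These are band-limited versions of notions from \cite{CD,GKKS}.

Wavelet molecules of one scale have \emph{bounded density} if each disc of radius $1/R$ contains $O(1)$ centers. Curvelet molecules have bounded density if they split into \emph{panels} of common orientation $e$, with $O(1)$ panels per angular interval of length $L^{-2}$, and $O(1)$ centers of a panel in each $|\cdot|_e$-ball of radius one.

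\begin{definition}
Frames $\{\psi_\lambda\}$, $\{\gamma_\eta\}$ of $L^2(\bR^2)$ form an \emph{admissible pair} if they have dual frames $\{\psi^*_\lambda\}$, $\{\gamma^*_\eta\}$ with the following property. Apart from elements with spectrum in a fixed disc, $\psi_\lambda,\psi^*_\lambda$ are wavelet molecules with a common scale and center $b_\lambda$, and $\gamma_\eta,\gamma_\eta^*$ are curvelet molecules with a common scale, center $b_\eta$ and orientation $e_\eta$. Each scale has bounded density, and all constants are uniform.
\end{definition}

The radial wavelets and curvelets of \cite{DK} form an admissible pair. So do Meyer wavelets and smooth band-limited Parseval shearlets. We abbreviate $|\cdot|_{e_\eta}$ to $|\cdot|_\eta$.

\subsection{The $\ell_1$ Minimization Problem}

The program of \cite{DK} is
\[
(\mbox{\sc CSep})\qquad (W_j,C_j)\in\operatorname{argmin}\ \sum_\lambda|\ip{W_j}{\psi_\lambda}|+\sum_\eta|\ip{C_j}{\gamma_\eta}|\quad\mbox{subject to }W_j+C_j=f_j .
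\]
One has to say where the unknowns live. In \cite[\S1.4]{DK} the program is posed on a subband, and in \cite[\S2.2]{DK} with the full frames. We take $W_j,C_j$ in the subband
\[
\cH_j=\mathcal V_j\ominus\mathcal V_{j-4},
\]
where $(\mathcal V_j)$ is the separable Meyer multiresolution analysis \cite{Me}. It contains every $L^2$ function with spectrum in $\{3R/8\le|\xi|\le2R\}$, and its members have spectrum in $\{R/8\le|\xi|\le6R\}$. Its orthogonal projection $\Pi_j$ has a kernel bounded by $c_NR^2\br{R|x-y|}^{-N}$. Minimization over all of $L^2$ is treated in Section~\ref{sec:ext}. Minimizers exist by weak compactness, and our statements hold for all of them.

We measure the relative error
\[
E_p(j)=\frac{\|W_j-\cP_j\|_p+\|C_j-\cC_j\|_p}{\|\cP_j\|_p+\|\cC_j\|_p}.
\]
The main theorem of \cite{DK} says that $E_2(j)\to0$ for smooth $\tau$. We also consider the \emph{clipped} components, defined pointwise by
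\[
W_j^\sharp=\med(0,W_j,f_j),\qquad C_j^\sharp=\med(0,C_j,f_j).
\]
They still add up to $f_j$. Their relative $L^2$ error is denoted by $E_2^\sharp(j)$.

\subsection{Main Results}

A straight fragment of length $r\le\ell$ has $\ell_1$ cost about $Rr$ in wavelets and about $L$ in curvelets. The costs balance at the \emph{critical length} $r=\rho$. Over that length a $C^s$ curve differs from its Taylor polynomial by about
\[
\kappa=R\rho^s
\]
wavelengths. We state the results for $\theta=1/4$, where $L=2^{j/4}$ and $\kappa=2^{-j(3s/4-1)}$.

\begin{theorem}\label{thm:upper}{\sc Asymptotic Separation.}
For every admissible pair, every $C^s$ curve with $s>4/3$, and every $\eps>0$,
\[
E_p(j)\lesssim R^{\eps}\,\kappa\,L^{1-1/p},\qquad1\le p\le2 .
\]
In particular $E_2(j)\lesssim2^{-j(3s/4-9/8-\eps)}$, so $E_2(j)\to0$ whenever $s>3/2$.
\end{theorem}

\begin{theorem}\label{thm:flat}{\sc Separation after Clipping.}
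Suppose that the curve obeys
\begin{equation}\label{flat}
\beta(r):=\int_0^1\!\int_{-1}^1\min\Big\{1,\frac{|\tau(t+ru)-\tau(t)-ru\tau'(t)|}{r^{4/3}}\Big\}\,du\,dt\to0,\qquad r\to0 .
\end{equation}
Then $E_1(j)\to0$ and $E_2^\sharp(j)\to0$ for every admissible pair.
\end{theorem}

By dominated convergence, \eqref{flat} holds for piecewise $C^s$ curves with $s>4/3$. It also holds whenever $\tau'$ has bounded variation, as for polygons and convex curves run at constant speed.

\begin{theorem}\label{thm:lower}{\sc Sharpness of $4/3$.}
For every admissible pair and every non-integer $s\ge4/3$ there is a simple closed $C^s$ curve such that, along a sequence of scales,
\[
E_p(j)\gtrsim\kappa,\qquad 1\le p\le2 .
\]
For $s=4/3$, where $\kappa=1$, also $E_2^\sharp(j)\gtrsim1$, and the curve may be given constant speed.
\end{theorem}

Thus, whatever the pair, $E_2^\sharp(j)\to0$ for all $C^s$ curves \emph{if and only if} $s>4/3$. The same holds for $E_1$. One might expect the factor $L^{1-1/p}$ in Theorem~\ref{thm:upper}, and with it the number $3/2$, to be an artifact of the proof. The last theorem shows that it is needed.

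\begin{theorem}\label{thm:focus}{\sc Sharpness of $3/2$.}
For every non-integer $s>4/3$ and every $\eps>0$ there are an admissible pair and a simple closed $C^s$ curve such that, along a sequence of scales,
\[
E_p(j)\gtrsim R^{-\eps}\,\kappa\,L^{1-1/p},\qquad1\le p\le2 .
\]
In particular, for each $s<3/2$ the error $E_2(j)$ is unbounded for some pair and some $C^s$ curve.
\end{theorem}

For general $\theta$ the four theorems hold with $4/3$ and $3/2$ replaced by
\[
s_0=\frac1{1-\theta}\qquad\mbox{and}\qquad s_1=\frac{1+\theta/2}{1-\theta},
\]
and with the same bounds in terms of $\kappa$ and $L$. We prove them in this form.

\subsection{The Results in Context, and Outline}

The theorem of \cite{DK} has been carried over to shearlets \cite{K11}, to thresholding \cite{K14}, to three dimensions \cite{GL15,GL19}, and to more components \cite{Do}. These papers treat smooth or piecewise smooth geometry.

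The closest work is that of Do and Goe{\ss}mann \cite{DG}. They pose the problem for $C^s$ curves, $1<s\le2$, and extend cluster coherence to dual frames and general anisotropy. Their estimates are carried out for a line segment, and for curves they refer to the flattening argument of \cite{DK}. Theorem~\ref{thm:lower} shows that H\"older curves do not always behave like segments. On the other hand, the scaling $\ell=R^{-1/s}$ which they propose has $s>s_1$, so for that scaling Theorem~\ref{thm:upper} proves $E_2(j)\to0$ for all $C^s$ curves.

Clusters, cluster coherence, and the unweighted case of Proposition~\ref{prop:local} come from \cite{DK,DG}. Our localization adapts two classical devices: comparison with a cut-off competitor, as in Caccioppoli's inequality, and commutation with a slowly varying cutoff, as in \cite{Sj}. The proof of Theorem~\ref{thm:focus} uses a dual certificate in the spirit of \cite{Fu}.

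Section~\ref{sec:local} proves local stability, and Section~\ref{sec:sparse} expands a rough curve in curvelets without flattening it. Sections \ref{sec:pos}--\ref{sec:focus} prove the theorems. Section~\ref{sec:disc} discusses extensions and open cases. Three technical lemmas are proved in Section~\ref{sec:proofs}.

\section{Local Stability of $\ell_1$ Minimization}\label{sec:local}

Let $j$ be large. Let $\Lambda$ and $\Delta$ be the wavelet and curvelet indices whose scale is within a fixed distance of $j$. We choose this distance so that all other elements have spectrum outside $\{R/8\le|\xi|\le6R\}$. Only $\Lambda$ and $\Delta$ enter ({\sc CSep}).

Let $\chi_0$ be the convolution of $\br\cdot^{-3}$ with a Schwartz probability density whose spectrum lies in the unit disc. A \emph{weight} is either $\chi\equiv1$ or one of the functions $\chi_z(x)=\chi_0((x-z)/K\ell)$, where $K\ge1$ is a constant fixed below. Weights take values in $(0,1]$. With $d=|x-y|/\ell$ they satisfy, uniformly in $K$,
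\begin{equation}\label{weight}
\chi(x)\lesssim\br d^3\chi(y),\qquad|\chi(x)-\chi(y)|\lesssim K^{-1}d\,\br d^3\chi(y).
\end{equation}
For $\cS\subset\Lambda$, respectively $\cS\subset\Delta$, put
\[
A_\chi(g;\cS)=\sum_{\lambda\in\cS}\chi(b_\lambda)|\ip g{\psi_\lambda}|,\qquad
B_\chi(g;\cS)=\sum_{\eta\in\cS}\chi(b_\eta)|\ip g{\gamma_\eta}| .
\]
We omit $\chi$ if it is $1$, and $\cS$ if it is the whole index set. Summing the molecule bounds gives
\begin{equation}\label{analysis}
A_\chi(g)\lesssim R\|\chi g\|_1,\qquad B(g;\mbox{one panel})\lesssim\rho^{-1}\|g\|_1,\qquad B(g)\lesssim RL\|g\|_1 .
\end{equation}
In particular $A(\psi)\lesssim1$ and $B(\gamma)\lesssim1$ for molecules, since $\|\gamma\|_1\lesssim\rho$ and $\gamma$ is orthogonal to all but $O(1)$ panels. Expanding $h\in\cH_j$ in the dual frames gives
\begin{equation}\label{synthesis}
R\|\chi h\|_1\lesssim A_\chi(h),\qquad|h(z)|\lesssim\rho^{-1}B_{\chi_z}(h).
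\end{equation}

Multiplication by a weight is nearly diagonal in both frames at once. This is the content of the next lemma, proved in Section~\ref{pf:comm}.

\begin{lemma}\label{lem:comm}
If $K$ is large enough, then for every weight $\chi$ and $h\in\cH_j$, the function $Th=\Pi_j(\chi h)$ satisfies
\[
\sum_\Lambda|\ip{Th-\chi(b_\lambda)h}{\psi_\lambda}|+\sum_\Delta|\ip{Th-\chi(b_\eta)h}{\gamma_\eta}|\le\tfrac14\big(A_\chi(h)+B_\chi(h)\big).
\]
\end{lemma}

For clusters $\cS_1\subset\Lambda$, $\cS_2\subset\Delta$ we use the following majorant of cluster coherence:
\[
\mu_N=L^{-1}\Big(\#\cS_1+\sup_x\sum_{\eta\in\cS_2}\br{|x-b_\eta|_\eta}^{-N}\Big).
\]
The molecule bounds give $|\ip{\psi_\lambda}{\gamma^*_\eta}|+|\ip{\psi^*_\lambda}{\gamma_\eta}|\lesssim L^{-1}\br{|b_\lambda-b_\eta|_\eta}^{-N-3}$. Expanding $h\in\cH_j$ in the opposite frame and using \eqref{weight}, we obtain
\begin{equation}\label{conc}
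A_\chi(h;\cS_1)+B_\chi(h;\cS_2)\le c_N'\,\mu_N\big(A_\chi(h)+B_\chi(h)\big).
\end{equation}

\begin{proposition}\label{prop:local}
Let $f_j=W'+C'$ with $W',C'\in\cH_j\cap L^1$, and suppose that $c'_N\mu_N\le1/8$ for some $N$. Then $h=W_j-W'=C'-C_j$ satisfies, for every weight $\chi$,
\[
A_\chi(h)+B_\chi(h)\le4\big(A_\chi(W';\cS_1^c)+B_\chi(C';\cS_2^c)\big).
\]
\end{proposition}

\begin{proof}
The left side, call it $\Sigma$, is finite. Compare $(W_j,C_j)$ with the feasible pair $(W_j-Th,C_j+Th)$. Up to the errors in Lemma~\ref{lem:comm}, the coefficients of that pair are the convex combinations
\[
(1-\chi(b_\lambda))\ip{W_j}{\psi_\lambda}+\chi(b_\lambda)\ip{W'}{\psi_\lambda},\qquad
(1-\chi(b_\eta))\ip{C_j}{\gamma_\eta}+\chi(b_\eta)\ip{C'}{\gamma_\eta}.
\]
Minimality therefore gives $A_\chi(W_j)+B_\chi(C_j)\le A_\chi(W')+B_\chi(C')+\Sigma/4$. By the triangle inequality,
\[
A_\chi(W_j)-A_\chi(W')\ge A_\chi(h)-2A_\chi(h;\cS_1)-2A_\chi(W';\cS_1^c),
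\]
and likewise for $B_\chi$. Add the two inequalities and apply \eqref{conc}.
\end{proof}

\section{Sparse Expansion of a Rough Curvilinear Singularity}\label{sec:sparse}

\subsection{Size of the components}

\begin{lemma}\label{lem:size}
For $1\le p\le\infty$, $\|\cP_j\|_p\lesssim R^{3/2-2/p}$ and $\|\cC_j\|_p\lesssim R^{1-1/p}$. For $1\le p\le2$ and large $j$, $\|\cP_j\|_p+\|\cC_j\|_p\asymp R^{1-1/p}$.
\end{lemma}

\begin{proof}
By homogeneity, $R^{-1/2}\cP_j$ is a sum of $P$ wavelet molecules centered at the $x_i$. Also $\|\cC_j\|_1\lesssim1$, and $\|\cC_j\|_\infty\lesssim R$ by \eqref{growth}.

The measure $\cC$ is rectifiable. So at $\cC$-a.e.\ $x$ its blow-ups converge weakly to a positive multiple of length on a line \cite[Theorem 2.83]{AFP}. With \eqref{growth} it follows that $R^{-1}(F_j\star F_j\star\cC)(x)$ converges boundedly to a positive multiple of $\int W^2$. Integrating against $\cC$ gives $\|\cC_j\|_2^2\gtrsim R$. Finally $\|\cC_j\|_p^p\ge\|\cC_j\|_2^2\,\|\cC_j\|_\infty^{p-2}$ for $p\le2$.
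\end{proof}

\subsection{A line fragment}

Fix a smooth probability density $\phi$ supported in $[-1,1]$.

\begin{lemma}\label{lem:segment}
If $\sigma=\int\phi(u)\delta_{x+ruv}\,du$ with $|v|\asymp1$ and $\rho\le r\le\ell$, then $B(F_j\star\sigma)\lesssim L/r$.
\end{lemma}

\begin{proof}
For a panel of orientation $e$ put $a=Rr|e\cdot v|$. By \eqref{analysis} the panel contributes $O(1/\rho)$. If $a$ is large, then $|r\xi\cdot v|\ge ca$ on its spectrum. Its coefficients then do not change if we subtract from $\phi$ a function with spectrum in $(-ca,ca)$, and this can reduce $\|\phi\|_1$ to $O(a^{-2})$. So the panel contributes $O(\rho^{-1}\br a^{-2})$. There are $O(2^i\ell/r)$ panels with $a\le2^i$, for $i\ge0$, and $\ell/\rho=L$.
\end{proof}

\subsection{The clusters and their estimates}

Let $\tau$ be a $C^s$ curve with $s>s_0$. Put $D=R^\eps$ and $r=D^3\rho$, where $\eps>0$ is so small that $D\le L^{1/6}$ and $Rr^{\min(s,2)}\le1$. Let $p_t$ be the Taylor polynomial of $u\mapsto\tau(t+u)$ of degree $\lceil s\rceil-1$. We replace $\cC$ by an average of polynomial arcs:
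\[
\sigma_t=\int\phi(u)\delta_{p_t(ru)}\,du,\qquad C'=\int_0^1F_j\star\sigma_t\,dt\in\cH_j .
\]
The clusters are
\begin{align*}
\cS_1&=\{\lambda\in\Lambda:\ |b_\lambda-x_i|\le D/R\mbox{ for some }i\},\\
\cS_2&=\{\eta\in\Delta:\ |\tau(t)-b_\eta|_\eta\le D^2\mbox{ and }|e_\eta\cdot\tau'(t)|\le D/(Rr)\mbox{ for some }t\}.
\end{align*}

\begin{lemma}\label{lem:cluster}
The following hold, with constants that depend on the frames only through their admissibility constants.
\begin{itemize}
\item[\rm(i)] $\|\cC_j-C'\|_\infty\lesssim R^2r^s$, and $\|\chi(\cC_j-C')\|_1\lesssim Rr^s\int\chi\,d\cC$ for every weight $\chi$.
\item[\rm(ii)] $A(\cP_j;\cS_1^c)+B(C';\cS_2^c)=O(R^{-n})$ for every $n$.
\item[\rm(iii)] $\mu_N\lesssim D^{-1}\log R$ if $N$ is large enough.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\cC=\iint\phi(u)\delta_{\tau(t+ru)}\,du\,dt$ and $|\tau(t+ru)-p_t(ru)|\lesssim r^s\le1/R$. Hence
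\[
|\cC_j-C'|(x)\lesssim Rr^s\int R^2\br{R|x-y|}^{-6}\,d\cC(y).
\]
Now use \eqref{growth} and \eqref{weight}.

(ii) The first term is controlled by $|\ip{\cP_j}{\psi_\lambda}|\lesssim R^{1/2}\sum_i\br{R|b_\lambda-x_i|}^{-N}$. For the second, note that $F_j\star\gamma_\eta$ is a curvelet molecule. So the indices with $b_\eta$ at distance more than $1$ from the curve contribute $O(R^{-n})$. There are $O(R^2)$ other indices. It suffices to show that $\ip{F_j\star\sigma_t}{\gamma_\eta}=O(R^{-n})$ for all $n$, uniformly in $t$ and $\eta\notin\cS_2$.

Suppose that $|e_\eta\cdot\tau'(t)|>D/(Rr)$. Then $|r\xi\cdot\tau'(t)|\gtrsim D$ on the spectrum of $\gamma_\eta$. The terms of degree at least two in the polynomial $u\mapsto\xi\cdot p_t(ru)$ have coefficients $O(Rr^2)=O(1)$. Integration by parts gives $\hat\sigma_t(\xi)=O(D^{-N})$ there, for all $N$.

Otherwise $|\tau(t)-b_\eta|_\eta>D^2$, while $|p_t(ru)-\tau(t)|_\eta\lesssim D$ for $|u|\le1$. Then $F_j\star\gamma_\eta=O(RD^{-N})$ on the support of $\sigma_t$.

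(iii) Clearly $\#\cS_1\lesssim D^2\le L/D$. Fix $x$. In the sum defining $\mu_N$, the terms with $|x-b_\eta|_\eta>D^2$ add up to $O(L^2D^{-2(N-3)})=O(1)$. Each panel contributes $O(1)$. So we need only count the panels whose orientation $e$ satisfies, for some $t$,
\begin{equation}\label{tangent}
|\tau(t)-x|_e\lesssim D^2,\qquad|e\cdot\tau'(t)|\lesssim D/(Rr).
\end{equation}
On a parameter interval of length $r$, $\tau'$ varies by $O(1/(Rr))$. We may therefore take $t$ from a grid $(t_k)$ of spacing $\asymp r$.

Put $d_k=r+|\tau(t_k)-x|$. Then \eqref{tangent} forces $d_k\lesssim D^2\ell$. It also confines $\pm e$ to an arc of length $O(D^2/(Rd_k))$: use the first inequality if $d_k\ge2r$, and the second if not. This allows $O(D^2\ell/d_k)$ panels. By \eqref{growth}, $d_k\le d$ for $O(d/r)$ values of $k$. Summing over dyadic $d$ bounds the number of panels by $O(D^2(\ell/r)\log R)=O(LD^{-1}\log R)$.
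\end{proof}

\section{Separation above the Thresholds}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:local} with $C',\cS_1,\cS_2$ from Lemma~\ref{lem:cluster} and $W'=\cP_j+\cC_j-C'$. By \eqref{analysis},
\[
A_\chi(h)+B_\chi(h)\lesssim R^2r^s\int\chi\,d\cC+R^{-n}.
\]
The integral is $1$ for $\chi\equiv1$. By \eqref{growth} it is $O(\ell)$ for $\chi=\chi_z$. Now \eqref{synthesis} gives
\[
\|h\|_1\lesssim Rr^s,\qquad\|h\|_\infty\lesssim Rr^s\cdot RL .
\]
By Lemma~\ref{lem:cluster}(i), the same bounds hold for $W_j-\cP_j=h+\cC_j-C'$. Interpolating and using Lemma~\ref{lem:size}, we get $E_p(j)\lesssim Rr^sL^{1-1/p}=R^{3s\eps}\kappa L^{1-1/p}$, where $\eps$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Fix $k\ge1$ and put $r=k\rho$, so that $R=k^{s_0}r^{-s_0}$. Define $C'$ as before, but with $p_t(u)=\tau(t)+u\tau'(t)$. Since $\|F_j\star(\delta_x-\delta_y)\|_1\lesssim\min(1,R|x-y|)$, we have $\|\cC_j-C'\|_1\lesssim k^{s_0}\beta(r)$. Lemma~\ref{lem:segment} gives $B(C')\lesssim R/k$. By minimality,
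\[
R\|W_j\|_1\lesssim A(W_j)\le A(f_j-C')+B(C')\lesssim R\big(R^{-1/2}+k^{s_0}\beta(r)+1/k\big).
\]
Put $g=W_j-\cP_j=\cC_j-C_j$. Letting $j\to\infty$ and then $k\to\infty$ shows that $\|g\|_1\to0$, that is, $E_1(j)\to0$.

Next apply Proposition~\ref{prop:local} to the pair $(f_j,0)$ with empty clusters. It gives
\[
B_{\chi_z}(C_j)\le4A_{\chi_z}(f_j)\lesssim R(R^{-1/2}+\ell)\lesssim R^{1/2}.
\]
So $\|g\|_\infty\lesssim R^{3/2}/L$ by \eqref{synthesis}. The function $m=\med(0,\cC_j,f_j)$ satisfies $|C_j^\sharp-m|\le\min(|g|,|f_j|)$ and $|m-\cC_j|\le\min(|\cP_j|,|\cC_j|)$. Hence
\[
\|C_j^\sharp-\cC_j\|_2^2\lesssim\|g\|_1\|\cC_j\|_\infty+(\|g\|_\infty+\|\cC_j\|_\infty)\|\cP_j\|_1\lesssim R\|g\|_1+R/L=o(R).\qedhere
\]
\end{proof}

\section{Ripples at the Critical Length}\label{sec:ripple}

\subsection{Rippled curves}\label{sec:setup}

Both lower bounds use the following construction. Let $\tau_0$ be a smooth simple closed curve with $\tau_0(t)=(t,0)$ on $[0,1/2]$. Given scales $j_1<j_2<\cdots$ with critical lengths $\rho_k$, put
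\[
\tau=\tau_0+\Big(0,\sum_kg_k\Big),\qquad g_k\in C_c^\infty(0,1/2),\quad\|g_k^{(n)}\|_\infty\le c_n\rho_k^{s-n}\quad(n\ge0).
\]
For non-integer $s$ this lacunary series is in $C^s$. If $j_1$ is large, it is small in $C^1$, so $\tau$ is a simple curve.

When working at the scale $j=j_k$, we write $g^-=\sum_{i<k}g_i$. Let $\cC^-$ be the measure of the \emph{smooth} curve $\tau_0+(0,g^-)$. Apply Lemma~\ref{lem:cluster} to that curve, with $D=L^{1/6}$ and a large H\"older exponent. If $j_k$ is large enough in terms of $g^-$, we obtain $C^-\in\cH_j$ and clusters with
\begin{equation}\label{smooth}
\|\cC_j^--C^-\|_{L^1\cap L^\infty}+A(\cP_j;\cS_1^c)+B(C^-;\cS_2^c)\le R^{-s-10},\qquad\mu_N\le L^{-1/7}.
\end{equation}
The scales are chosen inductively, each as large as needed. In particular we arrange that $\sum_{i>k}\|g_i\|_\infty\le R^{-s-10}$.

\subsection{The curvelet component cannot follow the ripple}

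The curvelet $\ell_1$ norm controls oscillation along smooth curves. The following lemma is proved in Section~\ref{pf:var}.

\begin{lemma}\label{lem:var}
There is a constant $c_*$, depending only on the frames, with the following property. Let $g\in C_c^\infty(\bR)$ with $|g'|\le1$, and let $j$ be large in terms of $g$. Then for all $h\in\cH_j$ and $y\in\bR$, the total variation of $t\mapsto h(t,g(t)+y)$ is at most $c_*B(h)/\rho$.
\end{lemma}

Let $\Phi(y)=\int F_0(u,y)\,du$ be the profile of a filtered line. Since $\hat\Phi(\omega)=W(|\omega|)$, it takes both signs.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\zeta_0\in C_c^\infty(0,1/2)$ satisfy $0\le\zeta_0\le1$ and equal $1$ near $I=[1/8,3/8]$. Take
\[
g_k(t)=a\rho_k^s\,\zeta_0(t)\sin(Mt/\rho_k),
\]
with a large constant $M$ to be chosen. We distinguish two cases.
\begin{itemize}
\item If $s=s_0$, choose $a$ so that $\Phi$ takes both signs on $(-a,a)$. Put $C'=0$ and $H(y,\vartheta)=\Phi(y-a\sin\vartheta)$.
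\item If $s>s_0$, put $a=1$, $C'=C^-$ and $H(y,\vartheta)=-\Phi'(y)\sin\vartheta$.
\end{itemize}
In both cases there are $c>0$, a bounded interval $I'$, and arcs $\Theta_\pm$ such that $\pm H\ge3c$ on $I'\times\Theta_\pm$. Moreover
\begin{equation}\label{cost}
B(C_j-C')\le c_1\kappa R,\qquad c_1\mbox{ independent of }M .
\end{equation}
In the first case this follows from $B(C_j)\le A(f_j)\lesssim R$. In the second it follows from Proposition~\ref{prop:local}, \eqref{smooth}, and $\|\cC_j-\cC_j^-\|_1\lesssim\kappa$.

For $t\in I$ and $y\in I'$, let $u_y(t)$ and $v_y(t)$ be the values of $(C_j-C')/(\kappa R)$ and $(\cC_j-C')/(\kappa R)$ at the point $(t,g^-(t)+y/R)$. Up to $O(R^{-s-8})$, the value of $\cC_j$ at that point is
\[
R\int F_0\big(w,\ y+R[g^-(t)-g^-(t-w/R)]-Rg_k(t-w/R)\big)\,dw .
\]
The value of $\cC_j^-$ is given by the same formula without $g_k$. The term containing the bracket is at most $\|(g^-)'\|_\infty|w|$, and
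\[
Rg_k(t-w/R)=a\kappa\big(\sin(Mt/\rho)+O(M|w|/L)\big).
\]
In the second case we also apply the mean value theorem, noting that $\kappa\to0$. We find that, if $j_1$ is large in terms of $M$,
\[
|v_y(t)-H(y,Mt/\rho)|\le c .
\]

By \eqref{cost} and Lemma~\ref{lem:var}, $u_y$ has variation at most $c_*c_1/\rho$. The interval $I$ contains at least $M/(40\rho)$ periods of $\sin(Mt/\rho)$. Take $M\ge80c_*c_1/c$. Then on at least half of these periods $u_y$ oscillates by at most $c$. On each such period,
\begin{equation}\label{dich}
\mbox{either $u_y\le c$ throughout, or $u_y\ge0$ throughout.}
\end{equation}
Thus $|u_y-v_y|\ge c$ where $Mt/\rho\in\Theta_+$, or where $Mt/\rho\in\Theta_-$. It follows that $|C_j-\cC_j|\ge c\kappa R$ on a set of area $\gtrsim1/R$. By Lemma~\ref{lem:size}, $E_p(j)\gtrsim\kappa$.

Let $s=s_0$. As $C_j^\sharp$ lies between $0$ and $C_j$, \eqref{dich} remains true with $C_j^\sharp$ in place of $C_j$. So $E_2^\sharp(j)\gtrsim1$. Passing to constant speed multiplies $\cC$ by $|\tau'|/\mathrm{length}(\tau)$. On $[0,1/2]$ this factor is as close as we wish to $1/\mathrm{length}(\tau_0)$, so the same proof applies with $H$ rescaled.
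\end{proof}

\section{Focusing of the Error}\label{sec:focus}

\subsection{Heuristics}

This subsection is only a guide to the construction. Take two lines meeting at an angle $\asymp1/L$, one of which carries a ripple of the curve. A ripple on the first line occupies the same curvelet tubes as a suitable ripple on the second line, five times closer to the apex. That ripple occupies the same positions as a ripple of another slope, which leads back to the first line, and so on. If the frames make each such pair cheap, the minimizer follows the whole chain. Almost the full power of the $L^1$ error on a length $\ell$ then arrives in a single packet of length $\rho$ at the apex.

\subsection{Making a given expansion cheap}

Let $\{u_\nu\}$ be molecules of one kind, of scale $j$ and bounded density. We say that $G$ is \emph{aligned} with $\{u_\nu\}$, with \emph{defect} $\sum\epsilon_\nu$, if there are summable $c_\nu,\epsilon_\nu\ge0$ such that
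\[
|\ip G{u_\nu}-c_\nu|\le\epsilon_\nu,\qquad G=\sum_\nu G_\nu,
\]
where $G_\nu$ is $c_\nu+\epsilon_\nu$ times a molecule with the same parameters as $u_\nu$.

\begin{lemma}\label{lem:modify}
Let $G$ be aligned with curvelet molecules $\{u_\nu\}$, and let $w_\nu\in\{1/2,1\}$. The curvelet frame can be changed at scales near $j$ so that it remains admissible and the new norm $B$ satisfies
\[
B(g)\ge\sum_\nu w_\nu|\ip g{u_\nu}|\quad\mbox{for all }g,\qquad B(G)\le\sum_\nu w_\nu\ip G{u_\nu}+O\Big(\sum_\nu\epsilon_\nu\Big).
\]
The constants do not depend on $j$ or on the $w_\nu$. The same holds for wavelets and $A$.
\end{lemma}

\begin{proof}
Call $\nu$ good if $c_\nu>2\epsilon_\nu$. Put $u_\nu^*=G_\nu/\ip G{u_\nu}$ for good $\nu$, and $u_\nu^*=0$ otherwise. These are molecules. Let $Qg=\sum\ip g{u_\nu}u_\nu^*$. The new frame and its dual are
\[
\{\gamma_\eta-Q^*\gamma_\eta\}\cup\{w_\nu u_\nu\}\qquad\mbox{and}\qquad\{\gamma_\eta^*\}\cup\{u_\nu^*/w_\nu\}.
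\]
Duality is the identity $g=(g-Qg)+Qg$. The product $\ip{\gamma_\eta}{u_\nu^*}$ vanishes unless the scales are comparable and the orientations agree to $O(L^{-2})$. In that case it is $O(\br{|b_\nu-b_\eta|_\eta}^{-N})$. So $Q^*\gamma_\eta$ is a molecule with the parameters of $\gamma_\eta$. Both families are Bessel by Schur's test, and hence they are frames.

The new norm of $g$ is the old norm of $g-Qg$ plus $\sum w_\nu|\ip g{u_\nu}|$. Now $G-QG$ is the sum of the $G_\nu$ that are not good, and $|\ip G{u_\nu}|\le\ip G{u_\nu}+2\epsilon_\nu$. The wavelet case is the same.
\end{proof}

Changes made at widely separated scales do not interact, so we may make one at each $j_k$.

\subsection{Four rows of waves}

We use the coordinates $X=x_1/\rho$, $Y=Rx_2$, and let a function $G(X,Y)$ stand for the signal $R\,G(x_1/\rho,Rx_2)$. Then $\ip GU=L\iint GU\,dX\,dY$. Fix $\alpha\in(0,1/8)$; constants may depend on it. We need some cutoffs.
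\begin{itemize}
\item $\varphi$ is an even Schwartz function with $\int\varphi=1$, and $\hat\varphi\ge0$ is supported in $[-1/100,1/100]$. Thus $\sum_k\varphi(\cdot-k)=1$, and $\varphi>0$ on $[-2,2]$. Put $V(X)=\varphi(X/L)$.
\item $\zeta$ is smooth, even and nonincreasing on $[0,\infty)$. It equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
\item $m,\tilde m\ge0$ are smooth, $\int m=1$, and $\tilde m=1$ on the support of $m$. Both are supported in $[-\iota,\iota]$, where $\iota\le1/100$ and $W>0$ on $[1-2\iota,1+2\iota]$.
\end{itemize}
Row $q$ runs along the line $Y=l_qX$ and consists of waves of slope $\sigma$ near $\sigma_q$. With $d_q=l_q-\sigma$ and $\omega_q=n_q/d_q$, the parameters are
\[
\begin{array}{c|rrrr}
q&1&2&3&4\\\hline
l_q&0&4&4&0\\
\sigma_q&-1&-1&5&5\\
n_q&1&2&-1&-2\\\hline
d_q\mbox{ at }\sigma_q&1&5&-1&-5\\
\omega_q\mbox{ at }\sigma_q&1&2/5&1&2/5
\end{array}
\]
Note that $\omega_q(Y-\sigma X)=n_qX+\omega_q(Y-l_qX)$. Define bumps $M_q$ by $M_q(\omega_q)=m(\sigma-\sigma_q)$, and let $\Psi_q(y)=\int M_q(\omega)e^{i\omega y}d\omega$. The amplitudes are
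\[
b_0=2\cdot6^4L^{\alpha-1}\zeta(X/L),\qquad
b_q=\br X^{\alpha-1}\zeta(6^qX/L)\cdot\begin{cases}1,&q=1,3,\\2^\alpha,&q=2,4,\end{cases}
\]
and $a_q=\varphi*(b_q/V^2)$ for $0\le q\le4$. For $1\le q\le4$ put
\[
G_q=Va_q\re\big[e^{in_qX}\Psi_q(Y-l_qX)\big],\qquad
U_q=\frac1\pi\int\tilde m(\sigma-\sigma_q)\cos\big(\omega_q(Y-\sigma X)\big)\,d\sigma .
\]
Define $c_0>0$ by $c_0\int\tilde m(\sigma-\sigma_1)\,\omega_1W(\omega_1)\,d\sigma=2\pi$, and let
\[
G_0=Va_0\big[c_0\Phi'(Y)\sin X+\re\Psi_4(Y)\big].
\]
The first term of $G_0$ will be supplied by the curve. The second is $O(L^\alpha)$ times a curvelet molecule. Finally put
\[
C^\circ=G_1-G_2+G_3-G_4,\qquad W^\circ=G_0-C^\circ,\qquad U=V\sum_{q=1}^4U_q .
\]
For large $j$, $C^\circ$ and the second term of $G_0$ have spectrum in $\{3R/8\le|\xi|\le2R\}$, so they lie in $\cH_j$. The function $U$ is our dual certificate, as the next lemma shows. Its proof is in Section~\ref{pf:rows}.

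\begin{lemma}\label{lem:rows}
$U$ is the sum of a family of wavelet molecules with which $W^\circ$ is aligned. It is also the sum of a family of curvelet molecules with which $C^\circ$ is aligned. In both cases the defect is $O(L)$, $\sum c_\nu\lesssim L^{1+\alpha}$, and $\sum|u_\nu|\lesssim|V|$. For fixed $X_0\ge1$ and large $j$, the wavelet molecules centered in $|X|\le X_0$ number $O(X_0L)$, and their $c_\nu$ add up to $\gtrsim X_0^\alpha L$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:focus}}

Take $\alpha$ so small that $L^\alpha\kappa\le1$ and $L^{3\alpha}\le R^\eps$. Let $I_k$ be disjoint closed intervals in $(0,1/2)$. At the scale $j=j_k$, place $Z\asymp|I_k|/(\ell L^\alpha)$ copies of the construction along the middle half of $I_k$, spaced $L^{1+\alpha}$ apart in $X$. From now on $W^\circ,C^\circ,U$ denote sums over the copies. Since $V$ decays rapidly on the scale $L$, the pairings between different copies add up to $O(R^{-n})$. So Lemma~\ref{lem:rows} gives alignment with defect $O(ZL)$. Put
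\[
\kappa'=\kappa L^{1-\alpha},\qquad\cE=\kappa'ZL .
\]
If $j_k$ is large, then $\cE\ge\kappa RL^{-3\alpha}$.

\emph{The frames.} Start from any admissible pair and apply Lemma~\ref{lem:modify} to both families. Take $w_\nu=1/2$ for the wavelet molecules centered in $|X|\le X_0$ in each copy, and $w_\nu=1$ otherwise. Let $U_0$ be the sum of the molecules with $w_\nu=1/2$. For every $h\in\cH_j\cap L^1$, the new norms obey
\begin{equation}\label{cert}
\begin{aligned}
A(\kappa'W^\circ+h)-A(\kappa'W^\circ)&\ge\ip hU-\tfrac12\ip h{U_0}-O(\cE),\\
B(\kappa'C^\circ-h)-B(\kappa'C^\circ)&\ge-\ip hU-O(\cE).
\end{aligned}
\end{equation}
Also $A(\kappa'W^\circ)+B(\kappa'C^\circ)\lesssim L^\alpha\cE$. Until $X_0$ is fixed, no constant depends on it.

\emph{The curve.} In Section~\ref{sec:setup}, let $g_k$ be the sum over the copies of $-c_0\kappa'R^{-1}(b_0/V)\sin X$. It has size $O(\rho^s)$, and its derivatives obey the required bounds. Its support has measure $O(Z\ell)$, and $g^-=0$ there. By Taylor's formula,
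\[
\big\|\cC_j-\cC_j^-+R^2g_k(x_1)\Phi'(Rx_2)\big\|_1\lesssim R^2\|g_k\|_2^2+\|g_k'\|_1+R^{-s-9}\lesssim Z\ell\kappa(\kappa+1/L)\lesssim\cE/R .
\]
Moreover $\int|Va_0-b_0/V|\,dX\lesssim1$. With \eqref{analysis} and \eqref{smooth} we can therefore write $f_j=W'+C'$, where
\[
W'=\cP_j+\kappa'W^\circ+\cR_1,\qquad C'=C^-+\kappa'C^\circ+\cR_2,\qquad A(\cR_1)+B(\cR_2)\lesssim\cE .
\]
Here $-\cR_2/\kappa'$ is the sum of the copies of the second term of $G_0$. So $C'$, and hence $W'$, lies in $\cH_j$.

\emph{The minimizer.} Let $h=W_j-W'$. Proposition~\ref{prop:local} and \eqref{smooth} give $A(h)+B(h)\lesssim L^\alpha\cE$. Then \eqref{conc} gives $A(h;\cS_1)+B(h;\cS_2)\lesssim\cE$. Thus $h$ has norm $O(\cE)$ on the clusters, while $\cP_j+\cR_1$ and $C^-+\cR_2$ have norm $O(\cE)$ off them. It follows that $A(W_j)-A(W')$ and $B(C_j)-B(C')$ equal the two left sides of \eqref{cert} up to $O(\cE)$. By minimality their sum is at most zero. Hence $\ip h{U_0}\ge-O(\cE)$.

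Since $|\ip{\cR_1}{U_0}|\le2A(\cR_1)$, the last part of Lemma~\ref{lem:rows} yields
\[
\ip{W_j-\cP_j}{U_0}\ge\kappa'\ip{W^\circ}{U_0}-O(\cE)\ge(cX_0^\alpha-O(1))\,\cE .
\]
Fix $X_0$ so that the right side is at least $\cE$. We have $\|U_0\|_\infty\lesssim R$ and $\|U_0\|_1\lesssim ZL/R\lesssim1/L$. H\"older's inequality gives
\[
\|W_j-\cP_j\|_p\gtrsim\cE R^{-1/p}L^{1-1/p}\ge L^{-3\alpha}\kappa\,(RL)^{1-1/p}.
\]
Lemma~\ref{lem:size} completes the proof.\qed

\section{Discussion}\label{sec:disc}

\subsection{Minimization over all of $L^2$}\label{sec:ext}

Suppose that ({\sc CSep}) is solved over $L^2(\bR^2)$, with $A$ and $B$ running over all scales. The case $\chi\equiv1$ of Proposition~\ref{prop:local} needs no projection and remains true. Let $\tilde F_j$ be a filter like $F_j$ whose transfer function is $1$ on $\{R/2\le|\xi|\le2R\}$ and vanishes outside $\{R/4\le|\xi|\le4R\}$. It fixes $\cP_j$, $\cC_j$ and the approximants $C'$ of Section~\ref{sec:sparse}. Expansion in the dual frames gives
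\[
R\|\tilde F_j\star h\|_1\lesssim A(h),\qquad\rho\|\tilde F_j\star h\|_\infty+B(\tilde F_j\star h)\lesssim B(h).
\]
So we can repeat the unweighted arguments with $\tilde F_j\star C_j$ in place of $C_j$. As the filter is bounded on $L^p$, the bound $E_p(j)\gtrsim\kappa$ of Theorem~\ref{thm:lower} holds for this program too. The \emph{filtered} error obeys the $L^1$ conclusions of Theorems \ref{thm:upper} and \ref{thm:flat}. Its relative $L^2$ size is $O(R^\eps\kappa(R/L)^{1/2})$, which for curvelets tends to zero if $s>11/6$. The step from $11/6$ to $3/2$ uses the locality of $\Pi_j$.

\subsection{Open cases}

For the unclipped error $E_2$ we have not settled the endpoint $s=3/2$. Also, the frames in Theorem~\ref{thm:focus} are built for the purpose and need not be tight. For the particular frames of \cite{DK}, we know that $E_2(j)\to0$ if $s>3/2$ and that this fails if $s\le4/3$, but we do not know what happens in between. Theorem~\ref{thm:focus} shows that a proof below $3/2$ would need more than the localization and density of the frame elements and their duals.

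\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:comm}}\label{pf:comm}

We bound three errors, each by $O(K^{-1})(A_\chi(h)+B_\chi(h))$. First,
\[
(Th-\chi h)(x)=\int\Pi_j(x,y)\,(\chi(y)-\chi(x))\,h(y)\,dy .
\]
By \eqref{weight} its $L^1$ norm is $O((KL^2)^{-1}\|\chi h\|_1)$. By \eqref{analysis} and \eqref{synthesis}, both $A(Th-\chi h)$ and $B(Th-\chi h)$ are $O(K^{-1}A_\chi(h))$. We may thus replace $Th$ by $\chi h$.

Second, $\sum_\Lambda|\chi(x)-\chi(b_\lambda)||\psi_\lambda(x)|\lesssim K^{-1}R\chi(x)$. So the wavelet sum is $O(K^{-1}R\|\chi h\|_1)=O(K^{-1}A_\chi(h))$.

Third, write $h=\sum_{\eta'\in\Delta}\ip h{\gamma_{\eta'}}\gamma^*_{\eta'}$. The spectrum of $\chi$ lies in $\{|\xi|\le1/\ell\}$. Hence, for fixed $\eta'$, the function $(\chi-\chi(b_\eta))\gamma_\eta$ is orthogonal to $\gamma^*_{\eta'}$ except for $\eta$ in $O(1)$ panels. On each panel $\sum_\eta|\chi(x)-\chi(b_\eta)||\gamma_\eta(x)|\lesssim(K\rho)^{-1}\chi(x)$. Therefore
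\[
\sum_\eta|\ip{\gamma^*_{\eta'}}{(\chi-\chi(b_\eta))\gamma_\eta}|\lesssim(K\rho)^{-1}\|\chi\gamma^*_{\eta'}\|_1\lesssim K^{-1}\chi(b_{\eta'}).
\]
So the curvelet sum is $O(K^{-1}B_\chi(h))$.\qed

\subsection{Proof of Lemma~\ref{lem:var}}\label{pf:var}

After expanding $h$ in the dual frame, it suffices to show that a curvelet molecule $\gamma$ has variation $O(1/\rho)$ along $\Gamma(t)=(t,g(t)+y)$. Let $b=(b_1,b_2)$ be its center and $e$ its orientation. Since $\gamma$ is band-limited, $R^{-1}\partial_e\gamma$ and $\ell\,\partial_{e^\perp}\gamma$ obey the same decay bounds as $\gamma$. With $v(t)=R\,e\cdot(\Gamma(t)-b)$ we get
\[
\rho\,|(\gamma\circ\Gamma)'(t)|\lesssim\big(|v'(t)|+\ell^{-1}\big)\br{v(t)}^{-2}\br{(t-b_1)/\ell}^{-20}.
\]
The term $\ell^{-1}$ contributes $O(1)$ to the integral. So does the range $|t-b_1|>R^{-2/5}$, because $\ell\le R^{-1/2}$ and $|v'|\le2R$.

On the remaining range let $p$ be the quadratic Taylor polynomial of $v$ at $b_1$. Both $\sup|v-p|$ and $\int|v'-p'|$ are $O(\|g'''\|_\infty R^{-1/5})$, which is at most $1$ for large $j$. Finally $\int|p'|\br p^{-2}dt\le2\pi$, since $p$ has at most two intervals of monotonicity.\qed

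\subsection{Proof of Lemma~\ref{lem:rows}}\label{pf:rows}

The functions $b_q$, $b_q/V^2$, $a_q$ and $V^2a_q$ are $O(\br X^{-1/2})$, with derivatives $O(\br X^{-3/2})$. Any such function $b$ satisfies
\begin{equation}\label{tame}
|b(X+y)-b(X)|\lesssim\br X^{-3/2}\br y^2 .
\end{equation}
So it may be taken out of an integral against a rapidly decreasing kernel centered at $X$, at the price of an error $O(\br X^{-3/2})$. In particular
\[
V^2a_q=b_q+O(\br X^{-3/2}),\qquad|a_q|\lesssim b_q+\br X^{-3/2}.
\]

\emph{The wavelet family.} Group the rows by their lines $l\in\{0,4\}$:
\[
W^{(0)}=G_0+G_4-G_1,\quad U^{(0)}=V(U_1+U_4),\qquad W^{(4)}=G_2-G_3,\quad U^{(4)}=V(U_2+U_3).
\]
These functions decay rapidly in $Y-lX$. For $k\in\bZ$ put
\[
u_{l,k}=\varphi(LX-k)\,U^{(l)},\qquad G_{l,k}=\varphi(LX-k)\,W^{(l)} .
\]
They sum to $U$ and $W^\circ$. The $u_{l,k}$ are wavelet molecules centered at $(X,Y)=(k/L,lk/L)$.

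By Fourier inversion, for complex $z$,
\[
\int\re[z\Psi_q(Y-l_qX)]\,U_q\,dY=\re[ze^{-in_qX}].
\]
The integral vanishes if $U_q$ is replaced by the function of the other row on the same line, whose frequencies are different. Also
\[
\int c_0\Phi'(Y)\,U_1\,dY=2\sin X,\qquad\int\Phi'(Y)\,U_4\,dY=0,
\]
the latter because $W$ vanishes near $2/5$. Pairings between the two lines decay rapidly in $X$. Since $2\sin^2X+\cos2X=1$, we obtain
\[
\int W^\circ U^{(l)}dY=c^{(l)}(X)+O(\br X^{-3/2}),\qquad c^{(0)}=b_0+b_4-b_1,\quad c^{(4)}=b_2-b_3 .
\]
Hence $\ip{W^\circ}{u_{l,k}}=c^{(l)}(k/L)+O(\br{k/L}^{-3/2})$.

Now $b_3\le2^{-\alpha}b_2$. Likewise $b_1\le2^{-\alpha}b_4$ for $|X|\le6^{-4}L$, and $b_1\le b_0/2$ elsewhere. Thus $c^{(0)}\asymp b_0+b_1+b_4$ and $c^{(4)}\asymp b_2+b_3$. By \eqref{tame}, $G_{l,k}$ is $c^{(l)}(k/L)+\br{k/L}^{-3/2}$ times a molecule. This proves alignment, with $c_{l,k}=c^{(l)}(k/L)$ and $\epsilon_{l,k}\asymp\br{k/L}^{-3/2}$. Summing over $k$ gives the remaining claims for this family.

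\emph{The curvelet family.} Write $T=Y-\sigma X$. Insert the Fourier integrals of $a_q$ and $\Psi_q$ into $G_q$, and substitute $\omega=(n_q+\xi)/d_q$. This gives
\[
G_q=V\!\int H_q(\sigma,T)\,d\sigma,\qquad H_q(\sigma,T)=\re\big[e^{i\omega_qT}(k_\sigma*a_q)(T/d_q)\big],
\]
where $\hat k_\sigma(\xi)=d_q^{-2}|n_q+\xi|\,M_q((n_q+\xi)/d_q)$. As $\hat a_q$ is supported in $[-1/100,1/100]$, only $|\sigma-\sigma_q|\le1/20$ occurs. There the $k_\sigma$ are uniformly Schwartz, so \eqref{tame} gives
\begin{equation}\label{ridge}
|H_q(\sigma,T)|\lesssim m(\sigma-\sigma_q)\,b_q(T/d_q)+\br T^{-3/2}.
\end{equation}
The spectrum of $H_q(\sigma,\cdot)$ lies in $\pm\operatorname{supp}M_q$.

For $q\in\{1,3\}$, cut $\{|\sigma-\sigma_q|\le1/20\}$ into intervals $J$ of length $\asymp1/L$. For $k\in\bZ$ put
\begin{align*}
u_{J,k}&=\frac V\pi\int_J\tilde m(\sigma-\sigma_q)\,\varphi(T-k)\,(\cos\omega_qT+\cos\omega_{q+1}T)\,d\sigma,\\
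G_{J,k}&=V\int_J\varphi(T-k)\,(H_q-H_{q+1})(\sigma,T)\,d\sigma .
\end{align*}
They sum to $U$ and $C^\circ$. As $\sigma$ runs over $J$, $T$ changes by $O(|X|/L)$, and the spectrum of $V$ has width $O(1/L)$. So the $u_{J,k}$ are curvelet molecules centered at $(X,Y)=(0,k)$, with one panel for each $J$.

For $\sigma\in J$ and each of the four rows $q'$ we have $|d_{q'}|\asymp1$. Substituting $y=T-d_{q'}X$ and using \eqref{tame},
\[
\int(VG_{q'})(X,\sigma X+T)\,dX=2\pi\,m(\sigma-\sigma_{q'})\,\frac{b_{q'}(T/d_{q'})}{|d_{q'}|}\cos\omega_{q'}T+O(\br T^{-3/2}).
\]
The main term vanishes unless $q'\in\{q,q+1\}$. Since $\hat\varphi$ vanishes at $2\omega_q$, $2\omega_{q+1}$ and $\omega_q\pm\omega_{q+1}$, integration in $T$ and $\sigma$ gives
\begin{equation}\label{tube}
\ip{C^\circ}{u_{J,k}}=L\int_Jm(\sigma-\sigma_q)\Big[\frac{b_q(k/d_q)}{|d_q|}-\frac{b_{q+1}(k/d_{q+1})}{|d_{q+1}|}\Big]d\sigma+O(\br k^{-3/2}).
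\end{equation}
Here $4\le d_{q+1}/d_q\le6$. The upper bound shows that the factor $\zeta$ in the second term of the bracket is at most the one in the first. For $|d|\asymp1$ we also have
\[
\br{k/d}^{\alpha-1}/|d|=|d|^{-\alpha}\br k^{\alpha-1}+O(\br k^{-3/2}).
\]
So the second term is at most $2^\alpha4^{-\alpha}=2^{-\alpha}$ times the first, up to $O(\br k^{-3/2})$.

Let $c_{J,k}$ be the positive part of the main term in \eqref{tube}, and let $\epsilon_{J,k}$ be a large multiple of $\br k^{-3/2}$. Then $|\ip{C^\circ}{u_{J,k}}-c_{J,k}|\le\epsilon_{J,k}$, and
\[
c_{J,k}+\epsilon_{J,k}\asymp L\int_Jm(\sigma-\sigma_q)\big[b_q(k/d_q)+b_{q+1}(k/d_{q+1})\big]\,d\sigma+\br k^{-3/2}.
\]
By \eqref{ridge} and \eqref{tame}, $G_{J,k}$ is this quantity times a curvelet molecule. This proves alignment. There are $O(L)$ intervals $J$, so the defect is $O(L)$ and $\sum c_{J,k}\lesssim L^{1+\alpha}$.\qed

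\end{document}
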